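\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}_q}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title[Continuous $q$-Jacobi polynomials and an alternating family]{A characterization of continuous $q$-Jacobi polynomials by three degrees, and an alternating family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study orthogonal polynomials that satisfy
$$\pi_n(x)\D P_n(x)=(a_nx+b_n)P_n(x)+c_nP_{n-1}(x),$$
where $\D$ is the Askey-Wilson operator and $\pi_n\neq0$ has degree at most $2$. If $\pi_n$ is independent of $n$, the relation at three degrees $n-1,n,n+1$, with $n\geq4$ and $c_n\ne0$, already forces $P_0,\dots,P_n$ to satisfy the difference equation of the continuous $q$-Jacobi polynomials. The number of degrees and the bound on $n$ are optimal. We also find all solutions when $\pi_n$ depends on $n$. Exactly one further one-parameter family appears.
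\end{abstract}

\maketitle

\section{Introduction and main results}

By a monic orthogonal polynomial sequence (OPS) we mean a sequence given by $P_{-1}=0$, $P_0=1$ and
\begin{equation}\label{TTRR}
xP_n=P_{n+1}+B_nP_n+C_nP_{n-1},\qquad B_n\in\mathbb C,\quad C_{n+1}\in\mathbb C\setminus\{0\}.
\end{equation}
Fix a nonzero complex number $p=q^{1/2}$ that is not a root of unity, and put $x=x(z)=(z+z^{-1})/2$. The Askey-Wilson operator is
$$\D f(x)=\frac{f(x(pz))-f(x(z/p))}{x(pz)-x(z/p)}.$$
We consider the structure relation
\begin{equation}\label{SR}
\pi_n\D P_n=(a_nx+b_n)P_n+c_nP_{n-1},\qquad \pi_n\neq0,\quad\deg\pi_n\leq2 .
\end{equation}

With the ordinary derivative in place of $\D$ and $\pi_n=\pi$ fixed, this relation characterizes the classical polynomials, by a theorem of Al-Salam and Chihara \cite{AC}. Ismail \cite[Conjecture 24.7.8]{I} conjectured that \eqref{SR} with fixed $\pi$ characterizes the continuous $q$-Jacobi and Al-Salam-Chihara polynomials, with their special and limiting cases. The case $\pi=1$ is due to Al-Salam \cite{A}. Castillo, Mbouna and Petronilho \cite{CMP} settled the cases $\deg\pi=1,2$. They assume that $0<q<1$, that $\pi$ is independent of $n$, and that \eqref{SR} holds with $c_n\ne0$ for every $n\geq1$. Other work treats longer relations \cite{CM1,CM2} and other operators \cite{KJ,MS}, again at every degree and with a fixed multiplier. Here we show that three degrees suffice when $\pi$ is fixed, and we solve the problem when it is not.

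For $\sigma(z)=\sigma_{-1}z^{-1}+\sigma_0+\sigma_1z$, consider the equation
\begin{equation}\label{DE}
\frac{\sigma(z)P_k(x(pz))-\sigma(1/z)P_k(x(z/p))}{z-z^{-1}}=(\sigma_1p^k-\sigma_{-1}p^{-k})P_k(x)
\end{equation}
and the condition
\begin{equation}\label{NR}
\sigma_{-1}+\sigma_1p^N\neq0 .
\end{equation}
An OPS is \emph{of continuous $q$-Jacobi type} if, for some $\sigma$, \eqref{DE} holds for all $k\geq0$ and \eqref{NR} holds for all $N\geq1$. The eigenvalues in \eqref{DE} are then distinct, so $\sigma$ determines the OPS.

These are the families found in \cite{A,CMP}. Indeed, for $\sigma=z^{-1}(1-az)(1-bz)$, \eqref{DE} is the Askey-Wilson equation with base $p$ and parameters $a,b,p^{1/2},-p^{1/2}$. Its solutions are the continuous $q$-Jacobi polynomials $P_k^{(\mathfrak a,\mathfrak b)}(x|q)$, where $a=q^{(2\mathfrak a+1)/4}$ and $b=-q^{(2\mathfrak b+1)/4}$ (see \cite[Sections 14.1 and 14.10]{KLS}). The choices $(a,b)=(1,-1)$, $(a,0)$ and $(0,0)$ give the Chebyshev polynomials of the first kind, the Al-Salam-Chihara polynomials with parameters $a,ap$, and the Rogers $q$-Hermite polynomials. Replacing $\sigma(z)$ by $\sigma(1/z)$ amounts to replacing $q$ by $1/q$, which accounts for the case $\sigma_{-1}=0$.

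\begin{theorem}\label{T1}
Let $(P_k)_{k\ge0}$ be a monic OPS and let $n\geq4$. Suppose that \eqref{SR} holds at the degrees $n-1$, $n$, $n+1$ with the same polynomial $\pi$, and that $c_n\neq0$. Then $\pi=\sigma(z)\sigma(1/z)$ for some $\sigma$ such that \eqref{DE} holds for $0\leq k\leq n$ and \eqref{NR} holds for $1\le N<n$. Moreover, \eqref{SR} holds with this $\pi$ at all lower degrees.

The statement is false for $n=3$. For every $n\ge4$, it becomes false if any one of the three degrees is omitted.
\end{theorem}

For $w\neq0$, put $w_n=w$ if $n$ is even and $w_n=-1/w$ if $n$ is odd. Define $R_n(x;w)$ by the recurrence \eqref{TTRR} with $B_0=(pw-w^{-1})/(2(p-1))$ and, for $n\geq1$,
\begin{equation}\label{R}
B_n=(-1)^n\,\frac{w+w^{-1}}2,\qquad
C_n=-\frac{(w_n^2-p^{2n-1})(w_n^2-p^{2n+1})}{4w_n^2(1-p^{2n-1})(1-p^{2n+1})}.
\end{equation}
This is an OPS if and only if $w^2\neq p^{2i+1}$ for every nonzero integer $i$.

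\begin{theorem}\label{T2}
Let $\mathcal N$ be a set of positive integers containing arbitrarily long blocks of consecutive integers. A monic OPS satisfies \eqref{SR} for every $n\in\mathcal N$, with $\pi_n$ allowed to depend on $n$ and with no condition on $c_n$, if and only if
\begin{itemize}
\item[(i)] it is of continuous $q$-Jacobi type, or
\item[(ii)] it is $(R_n(x;w))_{n\ge0}$ for some $w$ with $w^2\neq-1$.
\end{itemize}
In both cases \eqref{SR} holds for all $n$, with $\pi_n=\sigma(z)\sigma(1/z)$ in case {\rm(i)} and with
\begin{equation}\label{piR}
\pi_n=x\Big(x-\frac12\Big(\frac{w_n}p+\frac p{w_n}\Big)\Big)
\end{equation}
in case {\rm(ii)}. The two cases are disjoint.
\end{theorem}

\begin{remark}
Thus the independence of $\pi$ from $n$ cannot be dropped from the theorems of \cite{CMP}. For example, $R_n(x;1)$ is the monic Chebyshev polynomial of the third kind for odd $n$ and of the fourth kind for even $n$. That hypothesis can, however, be dropped for positive measures when $0<q<1$. In \eqref{R} we have $C_n+w_n^2/4\to0$, so positivity requires $w^2<0$, and then $B_1$ is real only if $w^2=-1$.
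\end{remark}

The matrices used below belong to the theory of semiclassical polynomials on non-uniform lattices due to Magnus \cite{M}; see also Witte \cite{W}. Applying $\D$ to \eqref{TTRR}, as in Lemma \ref{three}, is also the first step of \cite{CMP,CM2}. For the ordinary derivative, semiclassical families with alternating $B_n$ are well known (see, e.g., \cite{At}). Our proofs do not depend on the results of these papers.

\section{Preliminary results}

Put
$$\alpha=\frac{p+p^{-1}}2,\qquad \eta=p-p^{-1},\qquad\gamma_k=\frac{p^k-p^{-k}}\eta,\qquad s_k=B_0+\dots+B_{k-1}.$$
We regard polynomials in $x$ as functions of $z$. For $f\in\mathbb C(z)$ write
$$f^\pm(z)=f(p^{\pm1}z),\quad \bar f(z)=f(1/z),\quad f^*(z)=f\Big(\frac1{pz}\Big),\quad \Delta f=\frac{f-\bar f}{x^+-x^-}.$$
Then $x^++x^-=2\alpha x$, $x^+-x^-=\eta(z-z^{-1})/2$, and $\Delta(fg)=g\Delta f+\bar f\Delta g$. If $f$ is a function of $x$, then $f^*=f^+$ and $\D f=\Delta f^+$. A rational function with $f=\bar f=f^*$ is constant.

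Let $\LL_i$ be the span of $z^{-i},\dots,z^i$. The operator $\Delta$ maps $\LL_i$ to polynomials in $x$ of degree less than $i$. The \emph{width} of a Laurent polynomial is the difference between its extreme exponents. Unless a point is specified, $O(x^i)$ refers to the expansions at both $z=\infty$ and $z=0$.

Let ${\bf u}$ be the functional of the OPS, with $\langle{\bf u},1\rangle=1$. Put $h_k=\langle{\bf u},P_k^2\rangle$ and $F=\sum_{i\ge0}\langle{\bf u},x^i\rangle x^{-i-1}$. Both $F$ and $F^+=F(x^+)$ have formal expansions at $z=\infty$ and at $z=0$. Regularity of ${\bf u}$ means that, for every polynomial $\phi\ne0$,
\begin{equation}\label{reg}
\phi F=\text{polynomial}+cx^{-N}+O(x^{-N-1}),\qquad c\ne0,\quad 1\leq N\leq\deg\phi+1 .
\end{equation}
Write $P_kF=W_k+Q_k$, where $W_k$ is a polynomial and $Q_k=O(x^{-1})$. For $k\geq1$, $W_k$ satisfies \eqref{TTRR} and $P_{k-1}W_k-P_kW_{k-1}=h_{k-1}$. Moreover,
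$$P_k=x^k\big(1-s_kx^{-1}+O(x^{-2})\big),\qquad Q_k=h_kx^{-k-1}\big(1+s_{k+1}x^{-1}+O(x^{-2})\big).$$

For a pair $(m,d)$ of rational functions of $z$, put $\E=m+dF^+-F$ and, for $k\geq1$,
$$Y_k=\begin{pmatrix}P_k&W_k\\P_{k-1}&W_{k-1}\end{pmatrix},\quad
\Gamma=\begin{pmatrix}1&m\\0&d\end{pmatrix},\quad
M_k=Y_k^+\Gamma Y_k^{-1}=\begin{pmatrix}e_k&-C_km_k\\m_{k-1}&g_k\end{pmatrix}.$$
Multiplying out gives
\begin{equation}\label{ent}
\begin{aligned}
h_km_k&=\E P_k^+P_k+P_k^+Q_k-dQ_k^+P_k,\\
h_{k-1}e_k&=\E P_k^+P_{k-1}+P_k^+Q_{k-1}-dQ_k^+P_{k-1},\\
h_{k-1}g_k&=-\E P_{k-1}^+P_k-P_{k-1}^+Q_k+dQ_{k-1}^+P_k .
\end{aligned}
\end{equation}
We have $\det M_k=d$ and $M_{k+1}J_k=J_k^+M_k$, where $J_k=\left(\begin{smallmatrix}x-B_k&-C_k\\1&0\end{smallmatrix}\right)$. In particular,
\begin{equation}\label{comp}
e_{k+1}-g_k=(x^+-B_k)m_k,\qquad e_k-g_{k+1}=(x-B_k)m_k .
\end{equation}
The matrix $M_k$ maps $(P_k,P_{k-1})^T$ to $(P_k^+,P_{k-1}^+)^T$. Conversely, for a given $k$, every rational matrix with this property comes from a unique pair.

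Call the pair \emph{symmetric} if $dd^*=1$ and $m=-dm^*$. This is equivalent to $M_k^*M_k=I$ for one, and hence every, $k$. It implies
\begin{equation}\label{sym}
m_k=-dm_k^*,\qquad g_k=de_k^*,\qquad \bar d(z)=1/d(z/p).
\end{equation}

We attach the following notation to a symmetric pair. Let $d\sim\lambda x^{-\mu}$ at $z=\infty$, with $\lambda\neq0$. Let $\sigma\neq0$ be a Laurent polynomial of least width such that $\sigma\Gamma$ has Laurent polynomial entries. These entries have no common zero in $\mathbb C\setminus\{0\}$, and the same is true of $\sigma M_k$. The coprime triples $(\sigma,\sigma d,\sigma m)^*$ and $(\sigma d,\sigma,-\sigma m)$ are proportional. Hence
$$\sigma d=\chi\sigma^*\quad\text{for a monomial }\chi .$$

Write $\sigma=\phi\tau$, where $\tau$ is a Laurent polynomial and $\phi$ is a polynomial in $x$ of the largest possible degree. Let $j$ be the width of $\tau$. Then $\varpi=\tau\bar\tau$ is a polynomial in $x$ of degree $j$. If $\zeta\ne0$ is a zero of $\tau$, then either $\tau(1/\zeta)\neq0$, or $\zeta=\pm1$ is a simple zero. It follows that $\varpi$ divides every polynomial in $x$ that is divisible by $\tau$.

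\begin{lemma}\label{small}
Let $(m,d)$ be symmetric. Suppose that $d=\psi^+\tau_1/(\psi\tau_0)$ and that $\psi\tau_0m$ is a Laurent polynomial, where $\psi$ is a polynomial in $x$ of degree $l$ and $\tau_0,\tau_1$ are polynomials in $z$ of degree at most $1$. Then $\E$ is not $O(x^{-4l-4})$. If $\tau_1/\tau_0$ is a monomial, then $\E$ is not $O(x^{-2l-2})$.

The hypotheses hold with $\psi=\phi$ whenever $j+|\mu|\leq1$, and $\tau_1/\tau_0$ is then a monomial if $j=0$.
\end{lemma}

\begin{proof}
Assume that $\E=O(x^{-2l-2})$. Let $F_1\sim cx^{-N}$, with $N\le l+1$, be the non-polynomial part of $\psi F$. Then
$$\psi\tau_0\E-\tau_1F_1^++\tau_0F_1$$
is a Laurent polynomial, the same at $\infty$ and at $0$. It is bounded at $\infty$ and vanishes at $0$, so it is zero. Thus $\psi\E=d_0F_1^+-F_1$, where $d_0=\tau_1/\tau_0$. The leading terms on the right must cancel, so $d_0(\infty)=p^N$ and $d_0(0)=p^{-N}$. Hence $d_0$ is not a monomial, and
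$$d_0=p^N\,\frac{z-p^{-2N}\zeta}{z-\zeta},\qquad\zeta\neq0.$$

From $d_0d_0^*=1$ we get $\zeta^2=p^{2N-1}$. Therefore $G=z^{-N}\prod_{i=0}^{2N-1}(z-p^{-i}\zeta)$ is a polynomial in $x$ of degree $N$, and $G^+/G=d_0$. Thus $G\psi\E=(GF_1)^+-GF_1$. By \eqref{reg} applied to $G\psi$, the right-hand side has exact order $x^{-N'}$ with $N'\le l+N+1$. Since $N'+N+l\leq4l+3$, $\E$ is not $O(x^{-4l-4})$.

For the last assertion, note that $d=\phi^+\chi\tau^*/(\phi\tau)$ and that the exponents of $\tau$ and $\chi\tau^*$ together span an interval of length $j+|\mu|$.
\end{proof}

When \eqref{SR} holds at degree $k\geq1$, put $L_k=a_kx+b_k$, $t_k=c_k/C_k$ and $K_k=L_k+t_k(x-B_k)$. Then
\begin{equation}\label{LK}
\pi_k\D P_k=L_kP_k+t_kC_kP_{k-1}=K_kP_k-t_kP_{k+1}.
\end{equation}

\begin{lemma}\label{three}
If \eqref{SR} holds at the degrees $k-1,k,k+1$, with $k\ge2$, then $P_k^+=e_kP_k-C_km_kP_{k-1}$, where
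\begin{align}
m_k&=\frac{L_{k+1}}{\pi_{k+1}}-\frac{K_{k-1}}{\pi_{k-1}}+\frac{t_k(x^--B_k)}{\pi_k},\label{mk}\\
e_k&=\frac{(x-B_k)L_{k+1}+c_{k+1}}{\pi_{k+1}}-\frac{C_kt_{k-1}}{\pi_{k-1}}-\frac{(x^--B_k)L_k}{\pi_k}.\label{ek}
\end{align}
\end{lemma}

\begin{proof}
Applying $\D$ to \eqref{TTRR} gives $P_k^+=\D P_{k+1}+C_k\D P_{k-1}-(x^--B_k)\D P_k$. Now use \eqref{LK} and \eqref{TTRR}.
\end{proof}

\begin{lemma}\label{exist}
For every $w\ne0$ and $k\geq1$, the polynomials $R_k=R_k(x;w)$ satisfy \eqref{LK} with $\pi_k$ given by \eqref{piR} and $t_k=-\gamma_k-\gamma_{k+1}$.
\end{lemma}

\begin{proof}
For $k\geq0$, with $T=p^k$ and $v=w_k$, define
\begin{gather*}
m_k=\frac{(pT-T^{-1})(z+v)}{x(pz-v)},\qquad
e_k=\frac{(z-v^{-1})\big(pTz+v^2/(Tz)\big)}{2x(pz-v)},\\
g_{k+1}=\frac{(z-v^{-1})\big(z/T+pTv^2/z\big)}{2x(pz-v)},\qquad
d=\frac{p\,x^+(z+w)(z-w^{-1})}{x(pz-w)(pz+w^{-1})}.
\end{gather*}
Form $M_k$ from these entries. For $k\geq1$, the identities \eqref{comp} follow by substituting $2(x-B_k)=(z-v)(z-v^{-1})/z$. Also $\det M_k=d$, because
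$$\Big(pTz+\frac{v^2}{Tz}\Big)\Big(\frac{pz}T+\frac T{v^2z}\Big)+4C_k\Big(pT-\frac1T\Big)\Big(T-\frac pT\Big)=4p\,xx^+ .$$

By continuity in $w$ we may assume that all $C_k\ne0$. The matrices $M_{k+1}J_k$ and $J_k^+M_k$ have equal determinants and agree outside the $(1,1)$ entry. Their $(2,2)$ entry is nonzero, so they are equal. The value of $B_0$ gives
$$g_1+(x-B_0)m_0=1,\qquad e_1-(x^+-B_0)m_0=d,$$
and hence $M_1(R_1,1)^T=(R_1^+,1)^T$. By induction, $R_k^+=e_kR_k-C_km_kR_{k-1}$. Finally, $\pi_ke_k\in\LL_2$ and $m_k=t_k\big((x^--B_k)/\pi_k-1/x\big)$. Applying $\pi_k\Delta$ gives \eqref{LK}.
\end{proof}

For the rest of this section, \eqref{SR} holds for all degrees in a set $\mathcal N$ as in Theorem \ref{T2}, and the $\pi_k$ are monic. A statement holds for \emph{almost all} $k$ if there is an integer $i$ such that it holds whenever $k-i,\dots,k+i\in\mathcal N$. Such $k$ exist for every $i$, and they exceed $i$. \emph{In the rest of this section, all assertions involving $k$ are made for almost all $k$.}

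\begin{lemma}\label{pair}
There is a unique pair $(m,d)$ with $\E=0$. It is symmetric and has $j+|\mu|\geq2$. Its functions $m_k$ and $e_k$ are given by \eqref{mk} and \eqref{ek}, and
\begin{equation}\label{Del}
\Delta m_k=-\frac{t_k}{\pi_k},\qquad \Delta e_k=\frac{L_k}{\pi_k},\qquad\Delta g_k=\frac{K_{k-1}}{\pi_{k-1}}.
\end{equation}
\end{lemma}

\begin{proof}
The expansions of $F$ at $\infty$ and $0$ cannot come from a single rational function of $z$. Such a function would be invariant under $z\mapsto1/z$, hence rational in $x$, contrary to \eqref{reg}. So there is at most one pair with $\E=0$, and it has $d\ne0$. Applying $*$ to $F=m+dF^+$ shows that $(-m^*/d^*,1/d^*)$ is also such a pair, which gives symmetry. Lemma \ref{small} gives $j+|\mu|\geq2$.

For existence, Lemma \ref{three} at $k$ and $k-1$ gives a matrix $M$ that maps $(P_k,P_{k-1})^T$ to $(P_k^+,P_{k-1}^+)^T$. Its rows are
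$$(e_k,\,-C_km_k)\quad\text{and}\quad\big(m_{k-1},\,e_{k-1}-(x-B_{k-1})m_{k-1}\big).$$
Its entries satisfy \eqref{Del}, are $O(x^2)$, and have the common denominator $\Pi=\pi_{k-2}\pi_{k-1}\pi_k\pi_{k+1}$. For the pair of $M$ we get successively $d=O(x^4)$, $\E=O(x^{3-2k})$ by \eqref{ent}, and $m=O(x^3)$. So $(\Pi m,\Pi d,\Pi)$ lies in the space
$$\big\{(f_1,f_2,f_3)\in\LL_{12}^3:\ f_1+f_2F^+-f_3F=O(x^{11-2k})\big\}.$$
These finite-dimensional spaces decrease with $k$, so they stabilize. Hence $\E=0$ for large $k$.
\end{proof}

From now on $(m,d)$ is this pair. Replacing $p$ by $1/p$ preserves $\D$ and replaces $d$ by $\bar d$. By \eqref{sym} we may therefore assume in this section that $\mu\geq0$. When $\mu=0$, put
$$\beta_k=(\lambda^{-1}p^k-\lambda p^{-k})/\eta .$$

\begin{lemma}\label{finite}
We have $t_k\neq0$ and $\deg\pi_k=2-\mu$. Moreover, $\pi_k$ divides $\phi\varpi$, so it belongs to a finite set. If $\mu>0$, then $t_k=\theta p^k$ for a constant $\theta$. If $\mu=0$, then $\lambda\neq-p$ and $t_k=-\gamma_k-\beta_{k+1}$.
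\end{lemma}

\begin{proof}
Expand \eqref{ent} at $z=\infty$, where $x^\pm=p^{\pm1}x+O(x^{-1})$. If $\mu>0$, then $m_k=O(x^{-1})$ and $\bar m_k\sim-p^{k+1}\bar d/x$, and \eqref{Del} gives $t_k$ and $\deg\pi_k$. If $\mu=0$, then $xm_k\to p^k-\lambda p^{-k-1}$ and
$$x^2\Delta m_k\to\gamma_k+\beta_{k+1}=(1+p/\lambda)(p^k-\lambda p^{-k-1})/\eta .$$
This gives the claims about $t_k$ and $\deg\pi_k$, unless $\lambda=-p$.

Suppose that $\mu=0$ and $\lambda=-p$. Then $t_k=0$, so $m_k=\bar m_k$. By \eqref{sym} the ratios of the $m_k$ are constant. Thus $m_k=(\gamma_{k+1}-\gamma_{k-1})f(x)$ for a rational function $f\sim1/x$. By \eqref{mk}, $\D P_k/P_k-\gamma_kf$ has period $2$ in $k$ along each block of $\mathcal N$. A pole of $f$ is therefore a pole of $\D P_k/P_k$ for two consecutive values of $k$ in a long block. This is impossible, since $P_k$ and $P_{k+1}$ are coprime.

Finally, $\phi\varpi\Delta m_k=\Delta(\bar\tau\sigma m_k)$ is a polynomial, so $\pi_k$ divides $\phi\varpi$.
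\end{proof}

For a zero $\zeta\ne0$ of $\tau$, put $r=x(\zeta)$ and $r^+=x(p\zeta)$. Let $\nu$ be the multiplicity of $r$ in $\phi\varpi$, and define
$$\epsilon_k=\epsilon_k(\zeta)=\lim_{x\to r}\frac{(x-r)^\nu}{\pi_k(x)}\in\mathbb C .$$
Call $k$ \emph{special} if $\epsilon_k(\zeta)=0$ for some such $\zeta$.

\begin{lemma}\label{special}
{\rm(a)} For each $\zeta$, the numbers $\epsilon_{k-1}$ and $\epsilon_k$ are not both zero, and
\begin{equation}\label{res}
\epsilon_{k+1}L_{k+1}(r)-\epsilon_{k-1}K_{k-1}(r)+\epsilon_kt_k(r^+-B_k)=0 .
\end{equation}
In particular, if $k$ is special, then $\pi_{k-1}$ and $\pi_{k+1}$ have a common zero and both differ from $\pi_k$.

{\rm(b)} If $k$ is not special, then $\pi_k$ is a constant multiple of $\varpi$, and $\phi$ is coprime to $\varpi$.

{\rm(c)} If $\pi_{k-1}=\pi_{k+1}$ and $k+1$ is not special, then $\varpi$ divides $(L_{k+1}-K_{k-1})\pi_k$.
\end{lemma}

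\begin{proof}
If $H=\sigma f$ is a Laurent polynomial, then $\phi\varpi\Delta f=H\Delta\bar\tau+\tau\Delta H$. Our description of the zeros of $\tau$ shows that $\Delta\bar\tau$ does not vanish at $r$. Hence
$$\lim_{x\to r}(x-r)^\nu\Delta f=c\,(\sigma f)(\zeta),$$
with $c\neq0$ independent of $f$. Now (a) follows from \eqref{Del}, the fact that $(\sigma M_k)(\zeta)\neq0$, and the first identity in \eqref{comp}.

If $k$ is not special, then every $(x-r)^\nu$ divides $\pi_k$. As $\deg\pi_k=2-\mu\le\deg\varpi$, (b) follows.

In (c), $\sigma\pi_km_k$ is a Laurent polynomial. By \eqref{mk}, the polynomial $\phi(L_{k+1}-K_{k-1})\pi_k$ is divisible by $\bar\tau$, hence by $\tau$, hence by $\varpi$. Now use (b).
\end{proof}

The next two subsections assume that
\begin{equation}\label{H}
\text{for almost all $k$, the polynomials $\pi_{k-1},\pi_k,\pi_{k+1}$ are not all equal.}
\end{equation}
This excludes $\mu=2$. By Lemma \ref{special}(b), one of any three consecutive indices is then special.

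\subsection{Case $\deg\pi_k=1$}

\begin{lemma}\label{deg1}
Under \eqref{H}, the case $\mu=1$ is impossible.
\end{lemma}

\begin{proof}
Write $\pi_k=x+u_k$, and $\bar d=cx(1+\delta x^{-1}+\cdots)$ at $z=\infty$. Then $L_k=\gamma_k$, while \eqref{ent} and \eqref{Del} give
$$K_{k-1}=t_{k-1}\big(x+u_{k-1}+\delta+(p-1)s_k\big).$$
The definition of $K_k$ now gives $ps_{k+1}-s_k=\gamma_k/t_k-u_k-\delta$. Put $y_k=\theta\eta(p-1)s_k-p^{1-2k}$. Then $py_{k+1}-y_k$ takes finitely many values.

If $k$ is special, \eqref{res} reads $\gamma_{k+1}=t_{k-1}(\delta+(p-1)s_k)$, that is,
$$y_k=p^2-\theta\eta\delta-(1+p)p^{-2k}.$$
Take special indices $k$ and $k+i$ with $1\le i\leq3$. Since $p^iy_{k+i}-y_k$ lies in a fixed finite set, so does $(1+p)(p^{-i}-1)p^{-2k}$. This fails for large $k$.
\end{proof}

\subsection{Case $\deg\pi_k=2$}

Let $\mu=0$, and let $u_k$ be the coefficient of $x$ in $\pi_k$. Define $\delta$ by $d=\lambda(1+(1-p^{-1})\delta x^{-1}+\cdots)$ at $z=\infty$. The first two terms of $\Delta e_k$ and $\Delta g_k$, computed from \eqref{ent} and \eqref{sym}, give
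\begin{equation}\label{LK2}
\begin{aligned}
L_k&=\gamma_k(x+u_k)+(\gamma_k-\gamma_{k-1})s_k,\\
K_{k-1}&=-\beta_k(x+u_{k-1})+(\beta_{k+1}-\beta_k)(\delta-s_k).
\end{aligned}
\end{equation}
Put
$$\rho_k=\gamma_{k-1}+\beta_{k+1}=(p+\lambda/p)(\lambda^{-1}p^k-p^{-k})/\eta.$$
The constant term of $K_k-L_k=t_k(x-B_k)$ gives
\begin{equation}\label{srec}
\rho_{k+1}s_{k+1}-\rho_ks_k=t_ku_k+\delta(\beta_{k+2}-\beta_{k+1}).
\end{equation}

We need two divisibility properties. First, by \eqref{LK} at $k$ and $k-1$ and the coprimality of $P_k$ and $P_{k-1}$,
\begin{equation}\label{det}
\gcd(\pi_{k-1},\pi_k)\ \text{ divides }\ L_kK_{k-1}+t_kt_{k-1}C_k .
\end{equation}
Second, if $\pi_k$ and $B_k$ have period $2$, then
\begin{equation}\label{div}
\pi_{k+1}\ \text{ divides }\ (2\alpha x-B_k-B_{k+1})(L_{k+1}-K_{k-1})\pi_k .
\end{equation}
Indeed, \eqref{comp} gives $(x^+-B_k)m_k-(x-B_{k-1})m_{k-1}-e_{k+1}+e_{k-1}=0$. Insert \eqref{mk} and \eqref{ek}. The terms with denominator $\pi_{k+1}$ have total numerator $(x^++x^--B_k-B_{k+1})(L_{k+1}-K_{k-1})$, and all other terms have denominator $\pi_k$.

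\begin{lemma}\label{notp2}
Under \eqref{H}, $\lambda\neq-p^2$.
\end{lemma}

\begin{proof}
Otherwise $\rho_k=0$, and \eqref{srec} gives $u_k=-\delta$. So any two of the $\pi_k$ are equal or coprime. Also $L_{k+1}-K_{k-1}$ has degree one, with leading coefficient $\gamma_{k+1}-\gamma_{k-2}$.

If $k$ is special, then $\pi_{k-1}=\pi_{k+1}$ is coprime to $\pi_k$, and Lemma \ref{special}(c) shows that $k+1$ is special. So almost all $k$ are special and $\pi_k$ has period $2$. Choosing $\zeta$ with $\epsilon_{k\pm1}=0$ in \eqref{res} gives $B_k=r^+$, so $B_k$ has period $2$ as well. By \eqref{div} at $k$ and $k+1$, the polynomial $2\alpha x-B_k-B_{k+1}$ divides both $\pi_{k+1}$ and $\pi_k$. This contradicts their coprimality.
\end{proof}

\begin{lemma}\label{sconst}
Under \eqref{H}, $s_k$ belongs to a finite set, and
\begin{equation}\label{su}
s_k+s_{k+1}=\delta,\qquad u_k+B_k=\kappa s_k,\qquad\kappa=\frac{(p-1)(p^2-\lambda)}{p(p+\lambda)} .
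\end{equation}
\end{lemma}

\begin{proof}
Put $T=p^k$ and $\V=\mathbb CT+\mathbb CT^{-1}$. We use repeatedly the following fact: for large $k$, a rational function taken from a fixed finite set vanishes at $p^k$ only if it vanishes identically. Regarded as elements of $\V$, the quantities $\rho_k$, $\rho_{k+1}$, $\gamma_{k+1}-\gamma_k$ and $\beta_{k+1}-\beta_k$ vanish exactly at
$$T^2=\lambda,\qquad T^2=\lambda/p^2,\qquad T^2=-1/p,\qquad T^2=-\lambda^2/p,$$
respectively.

Let $k$ be special, and choose $\zeta$ with $\epsilon_k=0$, so that $\epsilon_{k\pm1}\neq0$. By \eqref{res} and \eqref{LK2},
\begin{equation}\label{second}
\epsilon_{k+1}(\gamma_{k+1}-\gamma_k)s_{k+1}+\epsilon_{k-1}(\beta_{k+1}-\beta_k)s_k=f(T),
\end{equation}
with $f$ in a finite subset of $\V$. Since $\lambda\ne-p$, the determinant of the system \eqref{srec}, \eqref{second} does not vanish at $T^2=\lambda$. Hence $s_k=S_k(p^k)$, with $S_k$ in a finite set of even rational functions. By \eqref{srec} the same is true at the indices between special ones. So \eqref{srec} and \eqref{second} hold identically in $T$ when $s_k$ and $s_{k+1}$ are replaced by $S_k(T)$ and $S_{k+1}(pT)$.

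Let $\Sigma_k(T)$ be the odd function that represents $\rho_ks_k$. Then $\Sigma_{k+1}(pT)-\Sigma_k(T)\in\V$. Within a bounded distance of $k$ there are indices $l<l+i$ with $\Sigma_l=\Sigma_{l+i}$, so $\Sigma_l(p^iT)-\Sigma_l(T)\in\V$. The map $f\mapsto f(p^iT)-f(T)$ is bijective on $\V$, and its kernel in $\mathbb C(T)$ consists of the constants. As $\Sigma_l$ is odd, it lies in $\V$. Hence $\Sigma_k\in\V$.

Thus $S_k$ is constant unless it has poles at $T^2=\lambda$. For special $k$, neither these poles nor those of $S_{k+1}(pT)$ can cancel in \eqref{second}. So $S_k$ is constant whenever $k$ or $k-1$ is special.

Suppose that neither is special. Then $\pi_{k-1}=\pi_k$, the index $k+1$ is special, and $S_{k+1}$ is constant. By \eqref{det}, $L_kK_{k-1}+\gamma_k\beta_k\pi_k$ is constant in $x$. Its coefficient of $x$ gives
$$\beta_{2k}s_k=\gamma_kG,\qquad G=\delta(\beta_{k+1}-\beta_k)-u_k\beta_k\in\V .$$
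We have $(p+\lambda/p)\beta_{2k}=(T+\lambda/T)\rho_k$ and $\Sigma_k\in\V$. Therefore $T+\lambda/T$ divides $\gamma_kG$.

If $\lambda\neq-1$, then $G=c(T+\lambda/T)$ for a constant $c$. This means that $\delta=c(1+\lambda)$ and $u_k=c(p-1)(1-\lambda/p)$. Hence $\rho_ks_k=c(p+\lambda/p)\gamma_k$, and \eqref{srec} gives the same formula with $k+1$ in place of $k$. So $S_k=S_{k+1}$ is constant.

If $\lambda=-1$, then $\rho_ks_k=G$, and \eqref{srec} gives $s_{k+1}=\delta+u_k\gamma_{k+1}/\rho_{k+1}$. Since $S_{k+1}$ is constant, $u_k=0$ and $s_{k+1}=\delta$. Hence $K_{k-1}=\gamma_kx-t_kB_k$, with $t_k=\gamma_{k+1}-\gamma_k$. For $\zeta$ with $\epsilon_{k+1}=0$, \eqref{res} becomes $\gamma_kr=(\gamma_{k+1}-\gamma_k)r^+$, identically in $T$. So $x(\zeta)=x(p\zeta)=0$, which forces $p^2=1$. This case does not occur.

Thus all the $S_k$ are constant. Comparing the coefficients of $T$ and $T^{-1}$ in \eqref{srec} gives \eqref{su}.
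\end{proof}

By \eqref{su}, $s_k$ and $u_k$ have period $2$ and $B_{k+1}=-B_k$. From \eqref{LK2} we get
\begin{equation}\label{Lam}
L_{k+1}-K_{k-1}=-t_k\Lambda_{k+1},\quad \Lambda_k=A(x+u_k)+(A-1)s_k,\quad A=\frac{1+p\lambda}{p+\lambda}.
\end{equation}
The polynomials $\Lambda_k$ also have period $2$.

\begin{lemma}\label{period}
Under \eqref{H}, $\pi_{k+1}=\pi_{k-1}$.
\end{lemma}

\begin{proof}
Since $u_{k+1}=u_{k-1}$, the two polynomials are equal or coprime. By Lemma \ref{special}(a) they are equal when $k$ is special.

Suppose that they are coprime, so that $k$ is not special. If $k+1$ is special, then $\pi_{k+2}=\pi_k$, and $\varpi$ divides $\Lambda_k\pi_{k+1}$ by Lemma \ref{special}(c). If $k+1$ is not special, this divisibility follows from Lemma \ref{special}(b). Likewise $\varpi$ divides $\Lambda_k\pi_{k-1}$. Hence $\Lambda_k=0$, so $A=0$ and $\lambda=-1/p$.

By \eqref{mk} and \eqref{LK2}, $m_k=Tf_1+T^{-1}f_2$, with $f_1,f_2$ in a finite subset of $\mathbb C(z)$. So $m_k=-dm_k^*$ holds identically in $T$. Take $T^2=\lambda/p=-p^{-2}$. Then $t_k=0$, and $K_{k-1}=L_{k+1}$ has degree one. Thus $m_k$ becomes
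$$f(x)=L_{k+1}\Big(\frac1{\pi_{k+1}}-\frac1{\pi_{k-1}}\Big)\sim cx^{-3},\qquad c\neq0.$$
Now $f=-df^+$ gives $\lambda=-p^3$. So $p^4=1$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\ell=\deg\pi$, and take $e_n$ and $m_n$ from Lemma \ref{three}. Then $U=\pi e_n\in\LL_2$, $V=\pi m_n\in\LL_1$, and $\Delta V=-t_n\neq0$. Apply $*$ to $P_n^+=e_nP_n-C_nm_nP_{n-1}$ and solve for $P_{n-1}^+$. This shows that
$$M=\frac1\pi\begin{pmatrix}U&-C_nV\\[2pt](UU^*-\pi\pi^+)/(C_nV^*)&-U^*V/V^*\end{pmatrix}$$
maps $(P_n,P_{n-1})^T$ to $(P_n^+,P_{n-1}^+)^T$. One checks that $M^*M=I$. So $M=M_n$ for a symmetric pair, with $d=-V\pi^+/(\pi V^*)$.

The relation at degree $n-1$ says that
$$\big(\Delta(\pi m_{n-1})+t_{n-1}\big)P_n+\big(\Delta(\pi g_n)-K_{n-1}\big)P_{n-1}=0 .$$
After multiplication by $V^*\overline{V^*}$, both coefficients are polynomials in $x$, and the second has degree at most $3$. Since $P_n$ and $P_{n-1}$ are coprime and $n\geq4$, both coefficients vanish. Thus $\Delta(\pi M)$ is a polynomial matrix, and $g_n-\bar g_n=O(x^{2-\ell})$.

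Inverting $M$ gives $dP_n=g_nP_n^++C_nm_nP_{n-1}^+$, so $g_n=dP_n/P_n^++O(1)$. If $d$ has a pole at one of the points $0,\infty$, then it vanishes at the other, where $g_n$ is therefore bounded. The estimate for $g_n-\bar g_n$ then gives $d=O(x^{2-\ell})$. Using also \eqref{ent}, we obtain
\begin{equation}\label{est}
|\mu|\leq2-\ell,\qquad \E=O(x^{1-\ell-2n})=O(x^{-7-\ell}).
\end{equation}

Suppose that $\pi M$ has a pole $\zeta\ne0,\infty$. As $\Delta(\pi M)$ is polynomial, $1/\zeta$ is also a pole, and the pole is multiple if $\zeta=\pm1$. Hence $V^*$ is a constant multiple of $x-x(\zeta)$. With $\psi=\pi V^*$, the entries of $\psi M$ are Laurent polynomials and $d=-\psi^+/\psi$. Since $2\ell+4\leq7+\ell$, Lemma \ref{small} contradicts \eqref{est}.

Therefore $\sigma$ divides $\pi$, and so does $\phi\varpi$. In particular, $\deg\phi+j\leq\ell$. If $j=0$, then $2\deg\phi+2\le6$. If $j=1$, then $4\deg\phi+4\le4\ell\le7+\ell$. So Lemma \ref{small} and \eqref{est} exclude $j+|\mu|\leq1$. It follows that $j=\ell=2-|\mu|$ and that $\phi$ is constant.

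Multiply $\sigma$ by a monomial so that $\pi=\sigma\bar\sigma$ and the exponents of $\sigma$ and $\sigma d$ together span $[-1,1]$. Then $\sigma\in\LL_1$, $(\sigma_{-1},\sigma_1)\neq(0,0)$, and $\chi$ is constant. The Laurent polynomials $\Theta_k=\sigma m_k$ satisfy $\Theta_k=-\chi\Theta_k^*$, so their exponents are symmetric about $0$. Since $0\neq V=\bar\sigma\Theta_n\in\LL_1$, $\Theta_n$ is a nonzero constant, and $\chi=-1$.

Now \eqref{ent} gives $\sigma\E=O(x^{-2n})$. Using \eqref{ent} again, we find
\begin{align*}
\Theta_k&=2(\sigma_1p^k+\sigma_{-1}p^{-k})&&(0\le k<n),\\
E_k:=\sigma e_k&=\sigma_1p^kz+\text{const}+\sigma_{-1}p^{-k}z^{-1}&&(1\le k\le n).
\end{align*}
Moreover,
\begin{equation}\label{low}
\sigma P_k^+=E_kP_k-C_k\Theta_kP_{k-1}.
\end{equation}
Applying $\Delta$ to \eqref{low} gives \eqref{DE}. Multiplying \eqref{low} by $\bar\sigma$ and then applying $\Delta$ gives \eqref{SR}. Both are trivial for $k=0$.

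By \eqref{sym}, $\det M_k=d$ reads $E_kE_k^*-\sigma\sigma^*=C_k\Theta_k\Theta_{k-1}$. Suppose that $\sigma_{-1}=-\sigma_1p^N$ with $1\le N<n$. Then $E_{N+1}=c-\sigma^*$ for a constant $c$, and
$$c^2-c(\sigma+\sigma^*)=C_{N+1}\Theta_{N+1}\Theta_N .$$
The right-hand side is a nonzero constant. But the coefficient of $z$ in $\sigma+\sigma^*$ is $\sigma_1(1-p^{N+1})\ne0$. This contradiction proves \eqref{NR}.

It remains to prove optimality. Let $n\geq3$. Regard $(\pi,B_0,\dots,B_n,C_1,\dots,C_n)$, with $\pi$ monic and quadratic, as a point of $\mathbb C^{2n+3}$. The relation at degree $k$ says that the remainder of $\pi\D P_k$ modulo $P_k$ is a multiple of $P_{k-1}$. This amounts to $k-1$ polynomial equations. The Chebyshev polynomials satisfy
$$2(x^2-1)\D T_k=\gamma_k(T_{k+1}-T_{k-1}),$$
so they give a common solution $o$, near which all $C_k$ and $c_k$ are nonzero.

Let $Z$ be the set of points at which \eqref{SR} holds at degree $n+1$ and \eqref{DE} holds for $k\le n$, for some $\sigma$ with $\sigma\bar\sigma=\pi$. These $\sigma$ form a finite cover of the space of $\pi$, so $Z$ is algebraic.

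Over $\pi=x^2-1$, the set $Z$ contains only $o$. Indeed, $\sigma$ is then a multiple of $z-z^{-1}$, so $P_k$ is a multiple of $T_k$ for $k\leq n$. Hence $P_{n+1}$ is a multiple of $P=T_{n+1}+\xi T_n+\xi'T_{n-1}$. The polynomial $(x^2-1)\D P-\gamma_{n+1}xP$ must be a combination of $P$ and $T_n$. Its coefficients of $T_{n-2}$ and $T_{n-1}$ give first $\xi'=0$ and then $\xi=0$. Consequently, $Z$ has dimension at most $2$ at $o$.

For $n=3$, the three relations are $6$ equations in $9$ unknowns. For any $n$, the relation at $n+1$ together with one of the other two gives at most $2n-1$ equations in $2n+3$ unknowns. In each case the solution set has dimension at least $3$ at $o$, so it contains points outside $Z$ arbitrarily near $o$. If the degree $n+1$ is omitted, delete the coordinates $B_n,C_n$ and the corresponding condition in $Z$. There remain $2n-3$ equations in $2n+1$ unknowns, and the same argument applies.
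\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We first check that the two families are solutions. In case (i), $\Delta(\sigma P_k^+)$ is a constant multiple of $P_k$ for each $k$. By \eqref{TTRR},
$$\sigma P_k^+=\Delta(\sigma P_{k+1}^+)+C_k\Delta(\sigma P_{k-1}^+)-(x^--B_k)\Delta(\sigma P_k^+).$$
This has the form \eqref{low}, with $E_k\in\LL_1$ and $\Theta_k$ constant, so \eqref{SR} follows as before. Case (ii) is Lemma \ref{exist}.

If $k\geq3$ and $c_k\neq0$, the multiplier $\pi_k$ is unique up to a constant factor. Indeed, for a second relation with data $\tilde\pi_k$ and $\tilde c_k$, the polynomial $P_k$ divides $c_k\tilde\pi_k-\tilde c_k\pi_k$. In \eqref{piR} we have $\pi_k\neq\pi_{k+1}$ when $w^2\neq-1$. So the two cases are disjoint.

Conversely, let the OPS satisfy \eqref{SR} on $\mathcal N$.

{\sc Case 1.} Suppose that \eqref{H} fails. By Lemma \ref{finite}, Theorem \ref{T1} applies for arbitrarily large $n$, with $\pi$ in a finite set. Each $\pi$ has only finitely many factorizations $\sigma\bar\sigma$ with $\sigma\in\LL_1$. So one $\sigma$ serves for infinitely many $n$, and (i) holds.

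{\sc Case 2.} Suppose that \eqref{H} holds. By Lemmas \ref{deg1} and \ref{period}, $\mu=0$ and $\pi_k$ has period $2$. We again argue for almost all $k$. Write $\pi,u,s,\Lambda,B$ for the quantities with index $k$, and use primes for the index $k+1$. Then $\pi\neq\pi'$, $B'=-B$ and $s'-s=B$. By \eqref{mk} and \eqref{Lam},
\begin{equation}\label{mm}
\frac{m_k}{t_k}=\frac{x^--B}\pi-\frac{\Lambda'}{\pi'},\qquad
\frac{m_{k+1}}{t_{k+1}}=\frac{x^-+B}{\pi'}-\frac\Lambda\pi .
\end{equation}
By \eqref{div}, $\pi$ divides $x\Lambda\pi'$ and $\pi'$ divides $x\Lambda'\pi$.

Suppose that $\pi$ and $\pi'$ are coprime. If $A\neq0$, both are divisible by $x$, which is absurd. So $A=0$ and $\Lambda=\Lambda'=0$, whence $s=s'=B=0$. Then $m_k/m_{k+1}$ is a constant multiple of $\pi'/\pi$. By \eqref{sym} this ratio is invariant under $*$, hence constant, a contradiction.

Thus $\pi=(x-y)(x-r)$ and $\pi'=(x-y)(x-r')$ with $r\ne r'$. From \eqref{su} and the two divisibility relations,
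\begin{equation}\label{rr}
r-r'=(\kappa+2)B\neq0,\qquad r\Lambda(r)=r'\Lambda'(r')=0,
\end{equation}
where $\Lambda(r)=(A-1)s-Ay$ and $\Lambda'(r')=(A-1)s'-Ay$.

We claim that $A=1$. Otherwise $\Lambda'(r')-\Lambda(r)=(A-1)B\neq0$. Shifting $k$ by one if necessary, we may assume that $\Lambda'(r')\neq0$. Then $r'=0$ and $\Lambda(r)=0$, so
$$\Lambda=A(x-r),\qquad\Lambda'=Ax+(A-1)B,\qquad Ay=(A-1)s .$$
By \eqref{su}, $-y=u'=\kappa s+(\kappa+1)B$. Hence
\begin{equation}\label{y1}
(A\kappa+A-1)y=-(A-1)(\kappa+1)B .
\end{equation}

The index $k$ is not special. Indeed, $\epsilon_k(\zeta)=0$ would give $x(\zeta)=r'$, and then $\Lambda'(r')=0$ by \eqref{res}. By Lemma \ref{special}(b), $\phi(y)\neq0$ and $y=x(\zeta)$ for a zero $\zeta$ of $\tau$. Either $\tau(1/\zeta)\ne0$, or $\zeta=\pm1$ is a simple zero of $\tau$ and a double zero of $x-y$. In both cases $\pi m_k$ and $\pi'm_{k+1}$ vanish at $z=1/\zeta$. By \eqref{mm},
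$$x\Big(\frac{\pi m_k}{t_k}-\frac{\pi'm_{k+1}}{t_{k+1}}\Big)=(Ar-2B)x-(A-1)B(x-r).$$
So the right-hand side vanishes at $x=y$. As $r=(\kappa+2)B$, this says that
$$(A\kappa+A-1)y=-(A-1)(\kappa+2)B .$$
Comparison with \eqref{y1} gives $(A-1)B=0$, a contradiction. The claim follows.

From $A=1$ we get $\lambda=1$, $\beta_k=\gamma_k$ and $\kappa+2=2\alpha$. By \eqref{rr}, $ry=r'y=0$, so $y=0$. One of the two parities is special, and we may assume that $\epsilon_{k\pm1}(\zeta)=0$ for some $\zeta$. Then $r=x(\zeta)$, and \eqref{res} gives $B=x(p\zeta)$. Choose $w$ with $w_k=p\zeta$. Since $B\neq0$, we have $w^2\neq-1$. Moreover,
$$r'=r-2\alpha B=x(w_{k+1}/p),\qquad s=\frac{B-r}\kappa=\frac{w_k-p/w_k}{2(p-1)} .$$

Thus $\pi_i$, $B_i$, $s_i$ and $t_i$, for $i=k-1,k$, coincide with the corresponding quantities of the sequence $(R_i(x;w))$. So do $L_i$, which is determined by the two leading coefficients in \eqref{SR}, and $K_i$. With $T=p^k$, \eqref{LK2} gives
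$$L_k(0)=\frac{w_k/T-pT/w_k}{2(p-1)},\quad K_{k-1}(0)=\frac{pw_k/T-T/w_k}{2(p-1)},\quad t_k=\frac{T^{-1}-pT}{p-1}.$$
By \eqref{det}, $C_k=-L_k(0)K_{k-1}(0)/(t_kt_{k-1})$, which is the value in \eqref{R}.

By Lemma \ref{exist}, the differences $f=P_k-R_k$ and $g=P_{k-1}-R_{k-1}$ therefore satisfy
$$\pi_k\D f=L_kf+t_kC_kg,\qquad\pi_{k-1}\D g=K_{k-1}g-t_{k-1}f .$$
Suppose that they are not both zero, and let $i<k$ be the larger of their degrees. The coefficients of $x^{i+1}$ give $\gamma_i=\pm\gamma_k$, which is impossible because $p$ is not a root of unity. So $P_k=R_k$ and $P_{k-1}=R_{k-1}$. Running \eqref{TTRR} backwards gives $P_i=R_i$ for all $i\leq k$. Finally, $w$ ranges over a finite set, so one value of $w$ serves for arbitrarily large $k$. This proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} W. A. Al-Salam, \emph{A characterization of the Rogers $q$-Hermite polynomials}, Internat. J. Math. Math. Sci. 18 (1995), 641--647.

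\bibitem{AC} W. A. Al-Salam and T. S. Chihara, \emph{Another characterization of the classical orthogonal polynomials}, SIAM J. Math. Anal. 3 (1972), 65--70.

\bibitem{At} M. J. Atia, \emph{An example of nonsymmetric semi-classical form of class $s=1$; generalization of a case of Jacobi sequence}, Internat. J. Math. Math. Sci. 24 (2000), 673--689.

\bibitem{CM1} K. Castillo and D. Mbouna, \emph{A counterexample to a conjecture of M. Ismail}, arXiv:2206.08375.

\bibitem{CM2} K. Castillo and D. Mbouna, \emph{Epilegomena to the study of semiclassical orthogonal polynomials}, arXiv:2307.10331.

\bibitem{CMP} K. Castillo, D. Mbouna, and J. Petronilho, \emph{A characterization of continuous $q$-Jacobi, Chebyshev of the first kind and Al-Salam Chihara polynomials}, J. Math. Anal. Appl. 514 (2022), 126358; arXiv:2109.06147.

\bibitem{I} M. E. H. Ismail, \emph{Classical and quantum orthogonal polynomials in one variable}, Cambridge University Press, 2005.

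\bibitem{KJ} M. Kenfack Nangho and K. Jordaan, \emph{A characterization of Askey-Wilson polynomials}, arXiv:1711.03349.

\bibitem{KLS} R. Koekoek, P. A. Lesky, and R. F. Swarttouw, \emph{Hypergeometric orthogonal polynomials and their $q$-analogues}, Springer, 2010.

\bibitem{M} A. P. Magnus, \emph{Special non uniform lattice (snul) orthogonal polynomials on discrete dense sets of points}, arXiv:math/9502228.

\bibitem{MS} D. Mbouna and A. Suzuki, \emph{On another characterization of Askey-Wilson polynomials}, arXiv:2202.10167.

\bibitem{W} N. S. Witte, \emph{Semi-classical orthogonal polynomial systems on non-uniform lattices, deformations of the Askey table and analogs of isomonodromy}, arXiv:1204.2328.

\end{thebibliography}

\end{document}
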